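\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rdb}{\mathbb R}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\hM}{\widehat M}

\begin{document}

\title[Sz.-Nagy's theorem for flows]{Sz.-Nagy's dilation theorem for the subdiagonal algebras of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sz.-Nagy's dilation theorem for the noncommutative $H^\infty$ algebra of any flow on a von Neumann algebra with a separating family of invariant normal states. That is, every weak* continuous contractive representation of this subdiagonal algebra is completely contractive, and dilates to a normal $*$-representation of the von Neumann algebra. Nothing is assumed about the type of the algebra, the spectrum of the flow, or the diagonal, which may be trivial. Thus the theorem covers every flow on a finite factor and the modular flow of every faithful normal state. The main new tool is a frequency decomposition argument which builds a $*$-representation out of scalar norm inequalities.
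\end{abstract}

\maketitle

\section{Introduction}

Arveson \cite{AIOA} proposed subdiagonal algebras as the noncommutative counterpart of $H^\infty$, and a large part of classical function theory has since been carried over to them. Ueda \cite{U} proved a peak set theorem in the tracial case. Blecher and Labuschagne \cite{BL} extended it to $\sigma$-finite von Neumann algebras, together with its consequences, among them a Gleason--Whitney theorem. For a weak* continuous contractive representation $\pi$ of a maximal subdiagonal algebra $A \subset M$, this last theorem says that each vector state of $\pi$ has just one state extension to $M$, and that this extension is normal. Hence $\pi$ extends to a positive map on $M$. If $M$ is commutative then positive maps are completely positive, and one arrives at Sz.-Nagy's dilation theorem. Otherwise the argument stops here, and one has to ask whether $\pi$ is completely contractive.

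This is the weak* form, for subdiagonal algebras, of the question studied by Paulsen and Raghupathi \cite{PR} for the logmodular algebras of \cite{BL03}. The commutative case goes back to Foia\c{s} and Suciu \cite{FS}, and was recently settled in \cite{Comm}, with no continuity hypothesis. In the noncommutative case there are dilation theorems for semicrossed products \cite{MM}, for nest algebras \cite{PPW}, and for triangular subalgebras of hyperfinite groupoid algebras \cite{MS89}. These rely on generators or matrix units which normalize the diagonal. A mixing flow on a ${\rm II}_1$ factor has no eigenoperators besides the scalars, and we know of no result in the literature which applies to its analytic algebra.

Here we answer the question affirmatively for the subdiagonal algebras $H^\infty(\alpha)$ of Loebl--Muhly \cite{LM} and Kawamura--Tomiyama \cite{KT}. Namely, if $\alpha$ is a flow on any von Neumann algebra $M$, and the invariant normal states separate $M_+$, then every weak* continuous contractive representation of $H^\infty(\alpha)$ is completely contractive (Theorem \ref{main}).

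In Section 2 we reduce to elements whose spectrum is bounded away from zero. Section 3 contains the central argument. There we attach to $\pi$ a monotone family of Hilbert seminorms, one for each frequency. An element with spectrum in a band of width $w$ acts on these compatibly with the involution, up to an error of order about $w$. A general element has about $1/w$ bands, so we need to beat this trivial estimate, and we do so by a power of $w$. The main theorem is proved in Section 4, by splitting the flow according to its Connes spectrum. Section 5 gives the dilation and some examples, and Section 6 says what remains open.

We now fix notation. A \emph{flow} is a point-weak* continuous action $\alpha$ of $\Rdb$ on $M$ by $*$-automorphisms. The Arveson spectrum $\Sp x$ \cite{Arv74,Tak} is normalized so that $\Sp x = \{t\}$ if $\alpha_r(x) = e^{irt}x \neq 0$. We write $M[a,b]$ for the weak* closed space of elements with spectrum in $[a,b]$, and $M_c$ for the $*$-algebra of elements with compact spectrum. Spectra add under products and change sign under adjoints. If $\chi(t) = \int f(r)e^{irt}dr$ with $f \in L^1(\Rdb)$, we put $\chi[x] = \int f(r)\alpha_r(x)\,dr$. Let
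$$A = H^\infty(\alpha) = M[0,\infty), \qquad D = A \cap A^* = M^\alpha .$$
If the invariant normal states separate $M_+$ then $\alpha$ is called \emph{finite}. In that case averaging over the flow gives a faithful normal conditional expectation $\cE : M \to D$, which is multiplicative on $A$, and $A$ is maximal subdiagonal \cite{LM,KT}. Matrices over $M$ carry the entrywise flow. We call an element or matrix \emph{gapped} if its spectrum is a compact subset of $(0,\infty)$. For a state $\varphi$ we set $\|x\|_\varphi = \varphi(x^*x)^{1/2}$.

A \emph{representation} $\pi : A \to B(H)$ is always a weak* continuous, unital, contractive homomorphism. We write $\pi$ also for its matrix amplifications. Note that $\pi|_D$ is a normal $*$-homomorphism. So for a projection $e \in D$, $\pi$ restricts to a representation of $eAe$ on $\pi(e)H$. The letter $C$ denotes constants which may change from line to line.

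\section{Elements with a spectral gap}

The following cutoff will be used twice. Its point is that the spectrum of $e$ does not grow with $L$.

\begin{lemma}\label{cut}
Let $y \in M[t-w,t+w]$ be a contraction, and let $L \geq 1$ be an integer. There is $e \in M[-w/4,w/4]$ with $0 \leq e \leq 1$ and
$$\|(1-e)y\| \leq CL^{-1/2}, \qquad e \leq L^2 \int \kappa(r)\,\alpha_r(yy^*)\,dr .$$
Here $C$ is absolute, and $\kappa$ is a probability density depending only on $w$ and $L$.
\end{lemma}

\begin{proof}
Averaging the Fej\'er kernel with a translate gives a probability density $\kappa_1 \geq C^{-1}(1+r^2)^{-1}$ whose Fourier transform is supported in $[-1,1]$. Let $\delta = w/(4L)$, $\kappa(r) = \delta\kappa_1(\delta r)$, and $b = \int \kappa(r)\alpha_r(yy^*)\,dr$. Then $0 \leq b \leq 1$ and $\Sp b \subset [-\delta,\delta]$. Using a smooth multiplier equal to $1$ near $\Sp y$, write $y = \int f(r)\alpha_r(y)\,dr$ with $|f(r)| \leq Cw(1+w^2r^2)^{-1} \leq CL\kappa(r)$. By the Cauchy--Schwarz inequality, $yy^* \leq CLb$.

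The formula $q(\sin^2\vartheta) = (\sin L\vartheta /(L\sin\vartheta))^2$ defines a polynomial of degree $L-1$. On $[0,1]$ it satisfies $0 \leq q \leq 1$, $uq(u) \leq L^{-2}$, and $1-q(u) \leq L^2u$. Take $e = 1-q(b)$. Then $e \leq L^2 b$, and $\|q(b)y\|^2 \leq CL\|q(b)^2b\| \leq C/L$.
\end{proof}

\begin{proposition}\label{gap}
Suppose that $M$ has a faithful normal invariant state $\varphi$. If a representation $\pi$ satisfies $\|\pi(F)\| \leq \|F\|$ for all gapped matrices $F$, then $\pi$ is completely contractive.
\end{proposition}

\begin{proof}
We write $\varphi$ and $\cE$ also for the induced state and expectation on $M_n(M)$. First let $F \in M_n(A)$ be a contraction with $\cE(F)=0$. After convolving with a Fej\'er kernel we may suppose that $\Sp F$ is compact. Let $\chi \in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $G_j = \chi(j\,\cdot)[F]$. The sequence $(G_j)$ is bounded, and $\varphi(G_jG_j^*) \to 0$ by the mean ergodic theorem.

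Fix $L$, and apply Lemma \ref{cut} to a fixed multiple of $G_j$, with $t=0$ and $w=2/j$, to get $e_j$. Then $\varphi(e_j) \to 0$, so that $F_j = (1-e_j)(F-G_j) \to F$ weak*. Also $F_j$ has compact spectrum in $[1/(2j),\infty)$, and $\|F_j\| \leq 1+CL^{-1/2}$. Letting $j$ and then $L$ tend to infinity gives $\|\pi(F)\| \leq 1$.

Now let $F \in M_n(A)$ with $\|F\|<1$, and put $a = \cE(F)$. The M\"obius transformation
$$\mu_a(Z) = (1-aa^*)^{-1/2}(Z+a)(1+a^*Z)^{-1}(1-a^*a)^{1/2}$$
preserves the unit ball and has inverse $\mu_{-a}$. The contraction $F' = \mu_{-a}(F)$ lies in $M_n(A)$, and $\cE(F')=0$ since $\cE$ is multiplicative there. Hence $\pi(F) = \mu_{\pi(a)}(\pi(F'))$ is a contraction.
\end{proof}

\section{Flows with approximate eigenoperators}

In this section $M$ has separable predual. No invariant state is needed.

\begin{theorem}\label{core}
Suppose that the flow $\alpha$ has the following properties.
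\begin{itemize}
\item[(a)] For all $t,w>0$ there are contractions $v_j \in M[t-w,t+w]$ with $v_j^*v_j \to 1$ strongly.
\item[(b)] There are gapped contractions $u_j$ with $\max \Sp u_j \to 0$ and $u_ju_j^* \to 1$ strongly.
\item[(c)] For all $R>0$, the weak* closed convex cone generated by the elements $a^*a$, with $a \in M[-R-1,-R]$, contains $1$.
\end{itemize}
Then $\|\pi(F)\| \leq \|F\|$ for every representation $\pi$ and every gapped matrix $F$.
\end{theorem}

The rest of the section proves this. Let $\cV = M_c \otimes H$ be the algebraic tensor product, viewed as a left $M_c$-module, with the projective norm $\|\cdot\|_\wedge$. Let $\cV_s = (M_c \cap M[s,\infty)) \otimes H$. For $k = \sum_j x_j \otimes \xi_j \in \cV_0$ put $\pi(k) = \sum_j \pi(x_j)\xi_j$. For $k \in \cV_s$ define
$$\Omega_s(k) = \sup\{\|\pi(zk)\|^2 : z \in M_c,\ \|z\| \leq 1,\ \Sp z \subset (-s,\infty)\}.$$
This is nondecreasing and left continuous in $s$, and it is at most $\|k\|_\wedge^2$. Directly from the definition,
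\begin{equation}\label{mono}
\Omega_{s+b}(xk) \leq \|x\|^2\,\Omega_s(k), \qquad x \in M_c \cap M[b,\infty).
\end{equation}

\begin{lemma}\label{hilb}
For $s \leq 0$, $\Omega_s$ is the quadratic form of a semi-inner product $\Omega_s(\cdot,\cdot)$ on $\cV_s$. If a bounded sequence $(x_j)$ in $M[s,R]$ converges weak* to $x$, then $x_j \otimes \xi \to x \otimes \xi$ weakly for this semi-inner product.
\end{lemma}

\begin{proof}
Let $s'<s$. By (a) there are contractions $v_j$, with spectra in a compact subset of $(-s,-s')$, such that $v_j^*v_j \to 1$. Let $Q(k)$ be the limit of $\|\pi(v_jk)\|^2$ along a free ultrafilter. This is a quadratic form, and $Q \leq \Omega_s$. If $z$ occurs in the definition of $\Omega_{s'}$, then $zv_j^*$ is a contraction in $A$, and $\pi(zv_j^*)\pi(v_jk) \to \pi(zk)$ weakly. So $\Omega_{s'} \leq Q$. Letting $s' \uparrow s$ shows that $\Omega_s$ is a limit of quadratic forms.

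The functionals $k \mapsto \langle \pi(zk),\eta\rangle$, with $z$ as in the definition of $\Omega_s$ and $\|\eta\| \leq 1$, are norming. So they span a dense subspace of the dual of the Hilbert space completion. Since $\pi$ is weak* continuous, the last assertion follows.
\end{proof}

Let $\cS$ be the space of functions $f(s) = \sum_{j=1}^m f_j(s) \otimes \xi_j$, where each $f_j$ is a compactly supported, norm smooth function from $\Rdb$ into some $M[-R,R]$, and where $\Sp f_j(s) \subset [s+\gamma,\infty)$ for all $s$ and some $\gamma>0$. We say that $f$ has \emph{margin} $\gamma$. The derivative $f'$ has the same margin. Let $\cS_-$ consist of the $f \in \cS$ supported in $(-\infty,0)$. If one of $f,g \in \cS$ lies in $\cS_-$, put
$$(f|g) = \int \Omega_s(f(s),g(s))\,ds .$$
Write $\tau_tf = f(\cdot - t)$. For $y$ with spectrum close to $t$, consider
$$\Delta(y,t;f,g) = (y\tau_tf\,|\,g) - (f\,|\,y^*\tau_{-t}g),$$
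which is linear in $y$.

In the next lemma $\gamma>0$ is fixed, and we use the Hilbert seminorm
$$[f]^2 = \int \big(\Omega_{s+\gamma/2}(f(s)) + \Omega_{s+\gamma/2}(f'(s))\big)\,ds .$$
The constants depend on $\gamma$, on the lengths of the supports of $f$ and $g$, and on a bound for $\|f\|$ and $\|g\|$, where $\|f\| = \sup_s (\|f(s)\|_\wedge + \|f'(s)\|_\wedge)$.

\begin{lemma}\label{band}
Let $f,g \in \cS$ have margin $\gamma$, and suppose that $f$, $g$, $\tau_tf$ and $\tau_{-t}g$ are supported in $(-\infty,-\gamma]$. If $w$ is small and $y \in M[t-w,t+w]$, then
$$|\Delta(y,t;f,g)| \leq C\|y\|\big(w\log(1/w)\,[f]\,[g] + w^2\big).$$
\end{lemma}

\begin{proof}
Write $[f]_\sigma$ for the seminorm with $\sigma$ in place of $\gamma/2$; it increases with $\sigma$. Let $u \in M[t-W,t+W]$ be a contraction. By \eqref{mono}, $[u\tau_tf]_\sigma \leq [f]_{\sigma+W}$. Below, $\sigma$ is raised and margins are lowered by $O(w\log(1/w))$ in all, so we suppress $\sigma$. Applying \eqref{mono} to $u$ and to $u^*$ gives
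\begin{equation}\label{sand}
\int \Omega_{s-W}(u^*uf(s))\,ds \;\leq\; (u\tau_tf\,|\,u\tau_tf) \;\leq\; \int \Omega_{s+W}(f(s))\,ds .
\end{equation}
Also $\int \Omega_{s+\sigma}(f(s))\,ds = \int \Omega_s(f(s-\sigma))\,ds$. Differentiating the right side in $\sigma$, we get
\begin{equation}\label{shift}
\Big|\int \Omega_{s\pm W}(f(s))\,ds - (f|f)\Big| \leq W[f]^2 .
\end{equation}
So if $\|u^*u-1\| \leq Cw^4$, then $|(u\tau_tf|u\tau_tf) - (f|f)| \leq W[f]^2 + Cw^4\|f\|^2$. Polarize this, after rescaling $f$ and $g$ so that the right sides agree. We obtain, for $g$ satisfying the same conditions as $f$,
\begin{equation}\label{iso}
|(u\tau_tf\,|\,u\tau_tg) - (f|g)| \leq C(W[f][g] + w^2).
\end{equation}
Suppose instead that $(v_j)$ is a sequence of contractions in $M[t-W,t+W]$ with $v_j^*v_j \to 1$. By Lemma \ref{hilb}, weak lower semicontinuity, and Fatou's lemma, the lower limit of the left side of \eqref{sand}, with $u = v_j$, is at least $\int \Omega_{s-W}(f(s))\,ds$. So \eqref{iso} holds with $u = v_j$ and an upper limit on the left.

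Let $t=0$. We may assume that $y$ is a selfadjoint contraction. Then $y = U+U^*$ for the unitary $U = y/2 + i(1-y^2/4)^{1/2}$. Truncating the power series and rescaling gives a contraction $u$ with $\|u-U\| \leq w^4$ and $\Sp u \subset [-W,W]$, where $W \leq Cw\log(1/w)$. Now $(uf|g) = (uf|uu^*g) + O(w^4)$. By \eqref{iso} this equals $(f|u^*g)$ up to the claimed error. The same holds for $u^*$, and so for $y$.

Let $t>0$, $\|y\| \leq 1$, and take $v_j$ from (a). By Lemma \ref{hilb},
$$(y\tau_tf|g) = \lim_j \,((yv_j^*)v_j\tau_tf\,|\,g).$$
Apply the case $t=0$ to $yv_j^* \in M[-2w,2w]$. It lets us replace the $j$th term, up to the claimed error, by $(v_j\tau_tf\,|\,v_j\tau_t\tilde g)$, where $\tilde g = y^*\tau_{-t}g$. By the limiting form of \eqref{iso} this may in turn be replaced by $(f|\tilde g)$.

The case $t<0$ follows by exchanging $(y,t,f,g)$ with $(y^*,-t,g,f)$.
\end{proof}

We now let $M_c$ act on $\cS$, each frequency acting by the corresponding translation. Write $f(s) = \int \check f(r)e^{-irs}\,dr$, where $\check f$ is a Schwartz function, and set
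$$(x \star f)(s) = \int \alpha_r(x)\check f(r)e^{-irs}\,dr, \qquad x \in M_c .$$
Then $x \star (y \star f) = (xy) \star f$ and $(x \star f)' = x \star f'$. Moreover $\|x \star f\| \leq C_f\|x\|$.

Fix a real $\chi \in C_c^\infty(-1,1)$ with $\sum_l \chi(u-l) = 1$. For $w>0$ let $y_l = \chi(\cdot/w-l)[x]$. Then $\Sp y_l \subset [lw-w,lw+w]$, and $O(1/w)$ of the $y_l$ are nonzero. With $\hat\chi(\vartheta) = \int \chi(u)e^{-i\vartheta u}du$, Poisson summation gives
$$\sum_l e^{il\vartheta}y_l = \sum_m \hat\chi(\vartheta+2\pi m)\,\alpha_{(\vartheta+2\pi m)/w}(x).$$
Since $\hat\chi(2\pi m) = \delta_{m,0}$, it follows that
\begin{equation}\label{pois}
\Big\|\sum_l e^{il\vartheta}y_l\Big\| \leq C\|x\|, \qquad \Big\|\sum_l e^{irlw}y_l - \alpha_r(x)\Big\| \leq Cw|r|\,\|x\| .
\end{equation}
As $(\tau_tf)^\vee(r) = e^{irt}\check f(r)$, we see that $\sum_l y_l\tau_{lw}f \to x \star f$ uniformly as $w \to 0$. In particular $x \star f \in \cS$, and its support lies in $\operatorname{supp} f + \Sp x$. Likewise $\sum_l y_l^*\tau_{-lw}g \to x^* \star g$.

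\begin{proposition}\label{adj}
For $x \in M_c$ and $f,g \in \cS_-$ we have $(x \star f\,|\,g) = (f\,|\,x^* \star g)$.
\end{proposition}

\begin{proof}
We must show that $\sum_l \Delta(y_l,lw;f,g) \to 0$ as $w \to 0$. Choose $\gamma$ so that $f,g$ have margin $2\gamma$ and are supported in $(-\infty,-4\gamma]$. By linearity and partitions of unity, we may assume that the supports of $f$ and $g$, and the numbers $lw$ with $y_l \neq 0$, lie in three intervals $I_f,I_g,I_x$ of length $\gamma$. If $I_f+I_x$ misses $I_g$, every term vanishes. Otherwise the support conditions of Lemma \ref{band} hold for all relevant $t=lw$.

Scale $x$ so that the first sum in \eqref{pois} is a contraction. Averaging over $\vartheta$ gives $\sum_l y_ly_l^* \leq 1$. Let $e_l$ be given by Lemma \ref{cut} for $y_l$ and an integer $L$. Then $\sum_l e_l \leq L^2$. Since the $e_l$ are positive, $\|\sum_l e^{il\vartheta}e_l\| \leq L^2$. Also $\sum_l e^{il\vartheta}y_l\tau_{lw}f$ has transform $(\sum_l e^{il(\vartheta+rw)}y_l)\check f(r)$. So it is bounded with its derivative, uniformly in $\vartheta$ and $w$. As $[\,\cdot\,]$ is a Hilbert seminorm, averaging over $\vartheta$ yields
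\begin{equation}\label{bessel}
\sum_l [y_l\tau_{lw}f]^2 \leq C, \qquad \sum_l [e_lg]^2 \leq CL^4 .
\end{equation}
With $t = lw$ we have the Leibniz rule
$$\Delta(y_l,t;f,g) = \Delta((1-e_l)y_l,t;f,g) + \Delta(e_l,0;y_l\tau_tf,g) + \Delta(y_l,t;f,e_lg).$$
Apply Lemma \ref{band} to each of the three terms, and sum over the $O(1/w)$ values of $l$. For the first term use $\|(1-e_l)y_l\| \leq CL^{-1/2}$. For the other two use \eqref{bessel} and the Cauchy--Schwarz inequality. The result is
$$\sum_l |\Delta(y_l,lw;f,g)| \leq C\log(1/w)\big(L^{-1/2} + w^{1/2}L^2\big) + Cw .$$
With $L = \lceil w^{-1/5}\rceil$ this is $O(w^{1/10}\log(1/w))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Define $\langle f,g\rangle = -(f'|g) - (f|g')$. For $f \in \cS_-$, the number $\langle f,f\rangle$ is the derivative at $0$ of the nondecreasing function $\sigma \mapsto \int \Omega_{s+\sigma}(f(s))\,ds$. So $\langle\cdot,\cdot\rangle$ is a semi-inner product on $\cS_-$. Proposition \ref{adj} holds for it too. We extend it to $\cS_-^n$ by summing over coordinates, and let matrices act by $\star$.

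Fix $g \in \cS_-^n$, and put $\omega(x) = \langle x \star g,g\rangle$ for $x \in M_n(M_c)$. This functional is bounded. By Lemma \ref{hilb}, dominated convergence and the Krein--Smulian theorem, it is weak* continuous on each $M_n(M[-R,R])$. Let $G \in M_n(M_c)$. If $R$ is large and $a \in M[-R-1,-R]$, then $aG$ has negative spectrum. Hence $(aG) \star g \in \cS_-^n$, and Proposition \ref{adj} gives $\omega(G^*a^*aG) \geq 0$. By (c), $\omega(G^*G) \geq 0$.

Now let $F \in M_n(M)$ be a gapped contraction. Since $1-FF^*$ is a norm limit of elements $G^*G$ as above, and $F^* \star g \in \cS_-^n$, we get
\begin{equation}\label{contr}
\langle F^* \star g,F^* \star g\rangle = \omega(FF^*) \leq \langle g,g\rangle .
\end{equation}
Let $\xi \in H^n$ and $k_i = \sum_j F_{ij} \otimes \xi_j \in \cV_0$. Take $h,h_1 \in C_c^\infty(-\infty,0)$ with values in $[0,1]$, and with $h_1=1$ near $\operatorname{supp} h - \Sp F$. Put $f_j = h_1 \cdot (1 \otimes \xi_j)$ and $g_i = h^2k_i$. Then $(F \star f)_i(s) = k_i$ for $s$ near $\operatorname{supp} h$. Integrating by parts, we find that
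$$\Sigma := \sum_i \int h^2\,d\Omega_s(k_i) = \langle F \star f,g\rangle = \langle f,F^* \star g\rangle ,$$
and that $\langle g,g\rangle = \sum_i \int h^4\,d\Omega_s(k_i) \leq \Sigma$. By \eqref{contr} and the Cauchy--Schwarz inequality,
$$\Sigma \leq \langle f,f\rangle = \sum_j \int h_1^2\,d\Omega_s(1 \otimes \xi_j).$$
Let $\Omega_{-\infty} = \lim_{s\to-\infty}\Omega_s$, a quadratic form on all of $\cV$. Letting $h \uparrow 1$ and using left continuity at $0$, we obtain
$$\sum_i (\Omega_0-\Omega_{-\infty})(k_i) \leq \sum_j (\Omega_0-\Omega_{-\infty})(1 \otimes \xi_j).$$
By \eqref{mono}, $M_c$ acts contractively on the Hilbert space defined by $\Omega_{-\infty}$. A unital contractive homomorphism of a $C^*$-algebra is a $*$-homomorphism, so $\sum_i \Omega_{-\infty}(k_i) \leq \sum_j \Omega_{-\infty}(1 \otimes \xi_j)$. Adding the last two inequalities gives $\sum_i \Omega_0(k_i) \leq \|\xi\|^2$.

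By the definition of $\Omega_0$, this shows that $\|\pi(uF)\| \leq 1$ for every gapped contraction $u \in M$ and every gapped contraction $F \in M_n(M)$. With $u_j$ as in (b), $u_j^*F$ is gapped for large $j$. Thus $\|\pi(u_ju_j^*F)\| \leq 1$, and in the limit $\|\pi(F)\| \leq 1$.
\end{proof}

\section{Sz.-Nagy's theorem for $H^\infty(\alpha)$}

\begin{theorem}\label{main}
Let $\alpha$ be a flow on a von Neumann algebra $M$ whose invariant normal states separate $M_+$. Then every weak* continuous unital contractive homomorphism $\pi : H^\infty(\alpha) \to B(H)$ is completely contractive.
\end{theorem}

The proof occupies this section. If projections $e \in D$ tend strongly to $1$, then $\pi(eFe) \to \pi(F)$ weak*. So it is enough to treat the corners $eMe$ for such a net, and we may treat invariant central summands separately. The supports of the invariant normal states form such a net. We may also pass to the invariant von Neumann subalgebra generated by the entries of a given matrix $F$. Therefore \emph{we assume from now on that $M$ has separable predual and a faithful normal invariant state $\varphi$}. By Proposition \ref{gap} only gapped matrices need be considered. We may also reverse the flow, replacing $\pi$ by the representation $x \mapsto \pi(x^*)^*$ of $A^*$.

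We use the following standard facts about $\hM = M \rtimes_\alpha \Rdb$ \cite[Chapters X and XI]{Tak}. The flow is implemented by unitaries $\lambda_r = e^{ir\Lambda} \in \hM$. Let $p_I$ be the spectral projection of $\Lambda$ for an interval $I$. Then $x \in M[a,b]$ if and only if $xp_I = p_{I+[a,b]}\,xp_I$ for all $I$. The dual flow $\theta$ has fixed algebra $M$, and $\theta_s(\Lambda) = \Lambda-s$, so that $\theta_s(p_I) = p_{I+s}$. The operator valued weight $T = \int \theta_s\,ds$ satisfies $T(p_I) = |I|$. The kernel of the restriction of $\theta$ to the center $Z$ of $\hM$ is the Connes spectrum of $\alpha$, that is, the intersection of the spectra of the restrictions of $\alpha$ to $eMe$, over all nonzero projections $e \in D$.

\subsection*{Full Connes spectrum}

\begin{lemma}\label{fam}
Let $I,J$ be compact intervals of positive length with $p_I \precsim p_J$ in $\hM$, let $\psi$ be an invariant normal state, and let $\varepsilon>0$. There are finitely many $y_i \in M$ with spectrum in $J-I$ such that
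$$\sum_i y_i^*y_i \leq 1, \qquad \psi\Big(\sum_i y_i^*y_i\Big) \geq 1-\varepsilon, \qquad \sum_i y_iy_i^* \leq (1+\varepsilon)\frac{|J|}{|I|} .$$
\end{lemma}

\begin{proof}
Let $V^*V = p_I$ and $VV^* \leq p_J$. The weight $T$ extends to a bounded linear map on $p_J\hM p_I$. For $W$ in this space, Plancherel's theorem applied to $s \mapsto \theta_s(W)\zeta$ gives $\int T(\lambda_rW)^*T(\lambda_rW)\,dr = 2\pi T(W^*W)$. Put
$$y(r,r') = T(\lambda_rV\lambda_{r'}) = \alpha_r(y(0,r+r')).$$
This is norm continuous and has spectrum in $J-I$. Moreover $\int y^*y\,dr = 2\pi|I|$ for each $r'$, and $\int yy^*\,dr' \leq 2\pi|J|$ for each $r$.

Integrate over the region $|r'| \leq \rho$, $|r+r'| \leq \rho_0$, against $dr\,dr'/(4\pi\rho|I|)$. The integral of $y^*y$ is at most $1$. Since $\psi(y^*y)$ depends only on $r+r'$, the value of $\psi$ on this integral is independent of $\rho$, and tends to $1$ as $\rho_0 \to \infty$. The integral of $yy^*$ is at most $(1+\rho_0/\rho)|J|/|I|$. Choose $\rho_0$ large, then $\rho$ much larger, and pass to Riemann sums.
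\end{proof}

\begin{proposition}\label{full}
Theorem \ref{main} holds if $\theta$ acts trivially on $Z$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Theorem \ref{core}, after central decomposition and possibly reversing the flow.

The cone in (c) is invariant under $\alpha$ and under $x \mapsto d^*xd$ for $d \in D$. If $e \in D$ is a nonzero projection, there is a nonzero $a \in eM[-R-1,-R]e$, as the Connes spectrum is $\Rdb$. The cone contains $\cE(a^*a)$, and hence a nonzero subprojection of $e$ in $D$. By exhaustion it contains $1$.

In the present case $Z \subset M$. Every bounded interval is covered by finitely many translates of any other interval of positive length. So all such $p_I$ have central support $1$, and we may assume that they are all properly infinite or all finite.

\emph{The properly infinite case.} Here all the $p_I$ are equivalent. Given $t \in \Rdb$, $w>0$ and $\varepsilon \in (0,1)$, apply Lemma \ref{fam} with $I = [0,\varepsilon w]$ and $J = [t,t+\varepsilon^2w]$. We get $y_i \in M[t-\varepsilon w,t+\varepsilon w]$ with $\sum y_iy_i^* \leq 2\varepsilon$, and $b = \sum y_i^*y_i \leq 1$ with $\varphi(b) \geq 1-\varepsilon$. Let $x = \sum g_iy_i$, with independent standard complex Gaussians $g_i$. Then
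$$\mathbb E\,(x^*x-1)^2 = (1-b)^2 + \sum_{i,j} y_i^*y_jy_j^*y_i .$$
The contraction $x' = x\max(1,|x|)^{-1}$ satisfies $|x-x'|^2 \leq (x^*x-1)^2$, and so $\mathbb E\|x-x'\|_\varphi^2 \leq 3\varepsilon$.

Let $v = \chi[x']$, where $\chi(u) = \max(0,1-|u-t|/w)$. This is a contraction in $M[t-w,t+w]$. Since $\varphi$ is invariant, $\|v-x\|_\varphi \leq \|x'-x\|_\varphi + \varepsilon\|x\|_\varphi$. As $\mathbb E\|x\|_\varphi^2 = \varphi(b)$, some realization has $\varphi(v^*v) \geq 1-C\varepsilon^{1/2}$. This gives (a). Taking $t$ small and negative, and passing to adjoints, gives (b).

\emph{The finite case.} Let $p = p_{[0,1]}$, and let $\cT$ be the extended center valued trace on $\hM$ with $\cT(p)=1$. By uniqueness of $\cT$ up to a central factor, $\cT \circ \theta_s = e^{cs}\cT$ for a selfadjoint $c$ affiliated with $Z$. In particular $\cT(p_I)$ is proportional to $\int_I e^{cs}ds$. Cutting by central projections, and reversing the flow where $c<0$, we may assume that $c$ is bounded and $c \geq 0$.

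Put $\Tr = \varphi \circ \cT$ and $\psi(x) = \Tr(pxp)$. Then $\psi$ is a faithful normal invariant state on $M$. For $x \in M[t-w,t+w]$, with $w$ small, the number $\psi(x^*x) = \Tr(xpx^*)$ lies between the values of $\Tr(p_Ixx^*p_I)$ for $I = [t+w,t+1-w]$ and $I = [t-w,t+1+w]$. For $I = [t,t+1]$ this value is $\psi(e^{ct}xx^*)$. So for fixed $t$ and any finite family $x_i \in M[t-w,t+w]$,
\begin{equation}\label{kms}
\Big|\sum_i \psi(x_i^*x_i) - \sum_i \psi(e^{ct}x_ix_i^*)\Big| \leq Cw\Big\|\sum_i x_ix_i^*\Big\| .
\end{equation}

Let $\fX_t$ be the space of bounded sequences $(x_j)$ with $x_j \in M[t-w_j,t+w_j]$ for some $w_j \to 0$. Extend $\psi$ to $\ell^\infty(M)$ by taking limits along a free ultrafilter, and let $\cX_t$ be the weak* closure of $\fX_t$ in the GNS representation. Then $\cX_s\cX_t \subset \cX_{s+t}$ and $\cX_t^* = \cX_{-t}$. In particular $\cX_0$ is a von Neumann algebra. By \eqref{kms} and polarization,
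\begin{equation}\label{kms2}
\psi(yx) = \psi(e^{ct}xy), \qquad x \in \cX_t,\ y \in \cX_{-t},
\end{equation}
so $\psi$ is a trace on $\cX_0$.

Fix $t>0$, and let $v$ be a maximal partial isometry in $\cX_t$. Then $(1-vv^*)\cX_t(1-v^*v) = 0$. Let $z$ be the central support of $1-v^*v$ in $\cX_0$, and let $z' \in \cX_0$ be the left support of $\cX_tz$. Then $z' \leq vv^*$, and $xz = z'x$ for all $x \in \cX_t$. By \eqref{kms2},
\begin{equation}\label{hall}
\psi(e^{ct}z') = \psi(v^*z'v) = \psi(z) - \psi(1-v^*v).
\end{equation}

We claim that $\psi(z) \leq \psi(e^{ct}z')$. Choose selfadjoint $a=(a_j)$ and $a'=(a_j')$ in $\fX_0$ within $\delta$ of $z$ and $z'$ in $\|\cdot\|_\psi$. By \eqref{kms2}, $\|xa-a'x\|_\psi \leq C\delta\|x\|$ for $x \in \fX_t$. Let $\chi \in C_c^\infty(\Rdb)$ equal $1$ near $[-1,1]$, put $\chi_j = \chi(j(\cdot-t))$, and define
$$\Theta_j : M \to L^2(M,\psi), \qquad \Theta_j(x) = \chi_j[x]a_j - a_j'\chi_j[x].$$
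Testing on a sequence of almost norming elements shows that $\lim_j \|\Theta_j\| \leq C\delta$ along the ultrafilter. The noncommutative little Grothendieck inequality of Pisier and Haagerup \cite{Haa} states that
$$\sum_i \|\Theta_j(y_i)\|^2 \leq \|\Theta_j\|^2\Big(\Big\|\sum_i y_i^*y_i\Big\| + \Big\|\sum_i y_iy_i^*\Big\|\Big).$$
Since $ct \geq 0$, we have $p_I \precsim p_{I+t}$. So we may take for $(y_i)$ the family given by Lemma \ref{fam} with $I = [0,1/j]$, $J = I+t$ and $\varepsilon = 1/j$. Then $\Theta_j(y_i) = y_ia_j-a_j'y_i$. The sequence of sums $\sum_i y_i^*y_i$ belongs to $\fX_0$, where $\psi$ is tracial, so $\lim_j \sum_i \|y_ia_j\|_\psi^2 = \psi(a^2)$. By \eqref{kms}, $\lim_j \sum_i \|a_j'y_i\|_\psi^2 \leq \psi(e^{ct}a'^2)$. Hence
$$\psi(a^2)^{1/2} \leq \psi(e^{ct}a'^2)^{1/2} + C\delta,$$
and the claim follows as $\delta \to 0$.

By \eqref{hall}, $\psi(v^*v)=1$. Kaplansky's density theorem, in the linking algebra of $\cX_t$, now gives contractions $x \in \fX_t$ with $\psi(x^*x)$ arbitrarily close to $1$. Their terms satisfy (a). By \eqref{kms2}, $\psi(xx^*) \geq e^{-\|c\|t}\psi(x^*x)$, and letting $t \to 0$ gives (b).
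\end{proof}

\subsection*{Gradings and nests}

\begin{lemma}\label{glue}
Let $\beta$ be a $2\pi$-periodic flow on $M$, with spectral subspaces $M_m$ for $m \in \mathbb Z$, and put $N = M_0$ and $X = M_1$. Suppose that $M_m$ is the weak* closed span of the products in $X^m$, for each $m \geq 1$. Let $\sigma : \sum_{m\geq1} M_m \to B(H)$ be a homomorphism which is weak* continuous on each $M_m$ and completely contractive on $X$. Then $\sigma$ is completely contractive.
\end{lemma}

\begin{proof}
Compose $\sigma$ with the normal completely contractive projection of $M$ onto $X$, and use the factorization theorem for completely contractive maps \cite{Pau}. We get $\sigma(x) = W^*\rho(x)V$ on $X$, with $\rho$ a normal $*$-representation of $M$ and $V,W$ contractions. Let $E_2$ be the projection onto $[\rho(X)VH]$, and replace $W$ by $E_2W$. Let $E_1$ be the projection onto $[\rho(X)^*WH]$, and put $Y = E_1VW^*$. Both $E_1$ and $E_2$ commute with $\rho(N)$, and $Y = E_1YE_2$. The identity $\sigma(x_1d)\sigma(x_2) = \sigma(x_1)\sigma(dx_2)$, for $d \in N$, then says that $Y$ commutes with $\rho(N)$. Thus $S(x) = Y\rho(x)$ is a weak* continuous, completely contractive $N$-bimodule map on $X$, and
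$$\sigma(x_1 \cdots x_m) = W^*\rho(x_1)S(x_2) \cdots S(x_m)V, \qquad x_i \in X .$$

By a theorem of Muhly and Solel \cite[Corollary 2.14]{MS04}, for $r<1$ the pair $(rS,\rho|_N)$ extends to a weak* continuous completely contractive representation $\sigma_r$ of the Hardy algebra of the $W^*$-correspondence $X$. By hypothesis the Fock module of $X$ is $\bigoplus_{m\geq0}M_m$. This is a submodule of the Hilbert $N$-module completion of $M$, and $\sum_{m\geq0}M_m$ acts on it by left multiplication. So $\sigma_r$ is completely contractive on $\sum_{m\geq0}M_m$ for the norm of $M$.

Choose $u_i \in X$ such that $\sum_i u_iu_i^*$ is the left support of $X$. For a matrix $F = \sum_{m=1}^d F_m$, with $F_m$ over $M_m$, the last display and weak* continuity give
$$\sum_m r^{m-1}\sigma(F_m) = \sum_i W^*\rho(u_i)\,\sigma_r(u_i^*F)\,V .$$
The right side has norm at most $\|F\|$. Let $r \to 1$.
\end{proof}

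\begin{proposition}\label{nest}
Theorem \ref{main} holds if $\alpha_r = \Ad e^{irh}$ for a bounded selfadjoint $h \in M$.
\end{proposition}

\begin{proof}
Here $A$ is the algebra of elements leaving invariant all the spectral projections $\{h \geq s\}$. On the semifinite part of $M$, the density of $\varphi$ with respect to a trace commutes with $h$. Its spectral projections give finite projections in $D$ increasing to $1$. So we may assume that $M$ is of type ${\rm III}$, ${\rm II}_1$, or ${\rm I}_m$ with $m$ finite. In the finite cases let $\psi$ be a faithful normal tracial state, and otherwise let $\psi=\varphi$.

Take a maximal abelian subalgebra containing $h$, and write it as $L^\infty([0,1],\psi)$. Disintegrate the measure over the center of $M$. On each fiber, order the points $\omega$ lexicographically by $(h(\omega),\omega)$, and let $k(\omega)$ be the conditional measure of the set of strict predecessors of $\omega$. Then $k \in D$, and each $\{h \geq s\}$ equals $\{k \geq a_s\}$ for some central $a_s$. Hence $H^\infty(\Ad e^{irk}) \subset A$. A gapped matrix $F$ is strictly triangular with respect to a finite partition of unity
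$$f_i = \{a_{s_i} \leq k < a_{s_{i+1}}\},$$
meaning that $f_{i'}Ff_i = 0$ unless $i'>i$.

In type ${\rm I}_m$, $k$ takes the values $0,1/m,\dots,(m-1)/m$, on equivalent abelian projections. Consider $\beta_r = \Ad e^{irmk}$. Its fixed algebra $N$ is contained in $D$, and $M_j = Nv^j$ for $j \geq 1$, where $v \in A$ is a shift. Since $\pi(dv) = \pi(d)\pi(v)$ and $\pi|_N$ is a $*$-homomorphism, $\pi$ is completely contractive on $M_1$. Lemma \ref{glue} gives $\|\pi(F)\| \leq \|F\|$.

In types ${\rm II}_1$ and ${\rm III}$ there are no abelian projections, so the conditional measures are nonatomic. Thus $k$ is uniformly distributed on each fiber. Let $e_\delta \in D$ be the projection on which $k$ is at distance more than $\delta$ from all the $a_{s_i}$. Then $e_\delta \uparrow 1$, and $e_\delta Fe_\delta$ is gapped for $\Ad e^{irk}$.

On $M \bar\otimes L^\infty(\mathbb T)$ consider the product $\alpha'$ of $\Ad e^{irk}$ with the rotation flow, in which the coordinate $z$ has frequency $1$. Since $0 \leq k \leq 1$ and $k$ has no eigenvalues, elements of $H^\infty(\alpha')$ have no negative Fourier coefficients, and their constant terms lie in $A$. So applying $\pi$ to the constant term is a representation of $H^\infty(\alpha')$.

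For each $L$ the projections $\{i/L \leq k < (i+1)/L\}$, $0 \leq i<L$, are equivalent. Let $(e_{ij})$ be matrix units with these as diagonal, and put
$$u = \sum_{i<L-1} e_{i+1,i} \otimes 1 + e_{0,L-1} \otimes z .$$
For each integer $j$, the unitary $u^j$ has spectrum in $[(j-1)/L,(j+1)/L]$. Thus $\alpha'$ satisfies (a), (b) and (c). Theorem \ref{core} gives $\|\pi(e_\delta Fe_\delta)\| \leq \|F\|$, and we let $\delta \to 0$.
\end{proof}

\subsection*{The remaining flows}

Write $Z = L^\infty(Y)$, with $\theta_s(f)(y) = f(y+s)$ for a Borel flow on a standard space $Y$. The set of fixed points of this flow gives an invariant central projection of $M$, and Proposition \ref{full} applies to the corresponding summand. So the next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{lac}
Theorem \ref{main} holds if the flow on $Y$ has no fixed points.
\end{proposition}

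\begin{proof}
Let $F$ be gapped, and choose $0<\varepsilon<\min\Sp F$. By the Ambrose--Kakutani theorem in its Borel form \cite{Wagh}, there is a Borel set $S \subset Y$ such that $\{t : y+t \in S\}$ is a two-sided sequence
$$\cdots < s_{-1}(y) < s_0(y) \leq 0 < s_1(y) < \cdots$$
tending to $\pm\infty$. After subdividing, we may assume that $s_{m+1}-s_m \leq \varepsilon$.

Regard the $s_m$ as affiliated with $Z$. Let $Q_m = \{s_m \leq \Lambda < s_{m+1}\} \in \hM$, and let $c_m$ be its central support. Define $n_0=0$ and $n_{m+1} = n_m+c_m$, and put
$$K = \sum_m n_mQ_m, \qquad h = \Lambda - \sum_m s_mQ_m .$$
Thus $K$ numbers the nonzero $Q_m$ consecutively on each fiber over $Z$, and $Q_m = c_m\{K=n_m\}$. For each $s$ there is a central integer valued $j$ with $\theta_s(Q_m) = Q_{m+j}$ and $\theta_s(s_m) = s_{m+j}-s$. It follows that $\theta_s(h)=h$ and $\theta_s(K) = K-n_j$. So $h \in M$, with $0 \leq h \leq \varepsilon$. Also the periodic flow $\beta_r = \Ad e^{irK}$ commutes with $\theta$, and therefore leaves $M$ invariant. It commutes with $\alpha$ as well.

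Use the notation of Lemma \ref{glue}. Elements of $N$ commute with all the $Q_m$, so $h \in N$ and $\alpha_r|_N = \Ad e^{irh}$. For $m \geq 1$, elements of $M_m$ leave each $p_{[t,\infty)}$ invariant, so $M_m \subset A$. The Fourier coefficients of $F$ for $\beta$ have $\alpha$-spectrum in $(\varepsilon,\infty)$. Hence those of degree $\leq 0$ vanish. By Fej\'er's theorem it is enough to show that $\pi$ is completely contractive on $\sum_{m\geq1}M_m$. We check the two hypotheses of Lemma \ref{glue}.

The spectral subspace $\hM_m$ of $\beta$ on $\hM$ is the weak* closed span of $M_m\lambda_{\Rdb}$. As the values of $K$ are consecutive on each fiber, $\hM_m$ is also the weak* closed span of $(\hM_1)^m$, that is, of $X^m\lambda_{\Rdb}$. So $M_m$ and $X^m$ have the same left support. Since $(X^m)^*M_m \subset N$, it follows that $X^m$ spans a weak* dense subspace of $M_m$.

It remains to see that $\pi$ is completely contractive on $X$. Let $\delta>0$. Take central elements $\kappa,\kappa'$ of $N$ which are, on each fiber, an upper and a lower $\delta$-quantile of $h$ with respect to $\varphi$. Then the projections
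$$J = \{h \geq \kappa\}, \qquad J' = \{h \leq \kappa'\}$$
have central support $1$ in $N$, while $q = \{h \leq \kappa\}$ and $q' = \{h \geq \kappa'\}$ satisfy $\varphi(q),\varphi(q') \geq 1-\delta$. Both $JNq$ and $q'NJ'$ lie in $A \cap N$, where $\pi$ is completely contractive by Proposition \ref{nest}.

Let $v$ be a maximal partial isometry in $J'XJ$. By maximality, the central support of $v^*v$ in $N$ is the right support of $X$. So that right support is $\sum_i b_i^*b_i$ for some $b_i \in v^*vN$. For $x \in M_n(X)$ we then have
$$q'xq = \sum_i (q'xb_i^*v^*)\;v\;(b_iq).$$
Each partial sum is a product of three matrices. The first is over $q'NJ'$ and has norm at most $\|x\|$. The second is diagonal with entries $v$. The third is a contraction over $JNq$. Hence $\|\pi(q'xq)\| \leq \|x\|$, and we let $\delta \to 0$.
\end{proof}

\section{Consequences of the dilation theorem}

\begin{corollary}[Sz.-Nagy type theorem]\label{dil}
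Let $\alpha$ and $\pi$ be as in Theorem \ref{main}. Then $\pi$ has exactly one positive extension to $M$, and this extension is normal and completely positive. Hence there is a normal $*$-representation $\rho$ of $M$ on a Hilbert space containing $H$ such that $\pi(a) = P_H\rho(a)|_H$ for all $a \in H^\infty(\alpha)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Arveson's extension theorem, $\pi$ has a completely positive extension. Let $\Phi$ be any positive extension. Let $e$ be the support of an invariant normal state, and let $\xi \in \pi(e)H$. The positive functional $\langle\Phi(\cdot)\xi,\xi\rangle$ is supported by $e$. On the $\sigma$-finite algebra $eMe$ it is a Hahn--Banach extension of a weak* continuous functional on $eAe$. So it is normal, by the Gleason--Whitney theorem of Blecher and Labuschagne \cite[Corollary 5.6]{BL}. Such vectors $\xi$ are dense in $H$, and thus $\Phi$ is normal. As $A+A^*$ is weak* dense in $M$, $\Phi$ is unique. Take $\rho$ to be its minimal Stinespring representation.
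\end{proof}

\begin{corollary}
The conclusions of Theorem \ref{main} and Corollary \ref{dil} hold for:
\begin{enumerate}
\item the analytic algebra of any flow on a finite factor;
\item the analytic algebra of the modular flow of any faithful normal state;
\item the analytic algebra of any ergodic flow with an invariant normal state (here the diagonal is $\mathbb C1$);
\item any nest subalgebra of a $\sigma$-finite von Neumann algebra $M$ whose diagonal is the range of a faithful normal conditional expectation on $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first three cases there is a faithful normal invariant state. In the last, parametrize the nest by the values of a faithful normal state. The algebra is then $H^\infty(\Ad e^{irh})$ for a bounded selfadjoint $h$ in the center of the diagonal. Composing the state with the expectation gives an invariant one.
\end{proof}

\section{The case of general subdiagonal algebras}

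Ueda's peak set theorem meets set theoretic obstructions beyond the $\sigma$-finite case \cite[Section 6]{BL}. Theorem \ref{main} does not, since it concerns only weak* continuous maps and so can be checked on corners.

We have not answered the question for all subdiagonal algebras. The proof of Proposition \ref{adj} needs a decomposition into frequency bands with uniform norm control, and we do not know a substitute when there is no flow. Weak* continuity of $\pi$ is used throughout, so our theorem does not contain the commutative result of \cite{Comm}, and we leave open whether this hypothesis can be dropped. Finally, for flows without enough invariant normal states, where $H^\infty(\alpha)$ need not be subdiagonal, we have only Theorem \ref{core}.

\begin{thebibliography}{99}

\bibitem{AIOA} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

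\bibitem{Arv74} W. B. Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem{BL03} D. P. Blecher and L. E. Labuschagne, \emph{Logmodularity and isometries of operator algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1621--1646.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, \emph{Ueda's peak set theorem for general von Neumann algebras}, arXiv:1605.08932.

\bibitem{Comm} \emph{Contractive representations of commutative logmodular algebras are completely contractive}, preprint (2026), arXiv:2612.25506.

\bibitem{FS} C. Foia\c{s} and I. Suciu, \emph{On the operator representation of logmodular algebras}, Bull. Acad. Polon. Sci. \textbf{16} (1968), 505--509.

\bibitem{Haa} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{KT} S. Kawamura and J. Tomiyama, \emph{On subdiagonal algebras associated with flows in operator algebras}, J. Math. Soc. Japan \textbf{29} (1977), 73--90.

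\bibitem{LM} R. I. Loebl and P. S. Muhly, \emph{Analyticity and flows in von Neumann algebras}, J. Funct. Anal. \textbf{29} (1978), 214--252.

\bibitem{MM} M. McAsey and P. S. Muhly, \emph{Representations of non-self-adjoint crossed products}, Proc. London Math. Soc. \textbf{47} (1983), 128--144.

\bibitem{MS89} P. S. Muhly and B. Solel, \emph{Dilations for representations of triangular algebras}, Bull. London Math. Soc. \textbf{21} (1989), 489--495.

\bibitem{MS04} P. S. Muhly and B. Solel, \emph{Hardy algebras, $W^*$-correspondences and interpolation theory}, Math. Ann. \textbf{330} (2004), 353--415.

\bibitem{Pau} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{PPW} V. I. Paulsen, S. C. Power and J. D. Ward, \emph{Semi-discreteness and dilation theory for nest algebras}, J. Funct. Anal. \textbf{80} (1988), 76--87.

\bibitem{PR} V. I. Paulsen and M. Raghupathi, \emph{Representations of logmodular algebras}, arXiv:0806.0284.

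\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{U} Y. Ueda, \emph{On peak phenomena for non-commutative $H^\infty$}, Math. Ann. \textbf{343} (2009), 421--429.

\bibitem{Wagh} V. M. Wagh, \emph{A descriptive version of Ambrose's representation theorem for flows}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 101--108.

\end{thebibliography}

\end{document}
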